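\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem*{definition*}{Definition}
\newtheorem*{kronecker}{Kronecker's Theorem}

\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\F{\mathcal{F}}
\def\eps{\varepsilon}
\def\qed{$\blacksquare$}

\DeclareMathOperator{\vol}{vol}

\title{On the circular chromatic number\\ of a distance graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\vspace{-6ex}

\begin{abstract}
We prove that an integer distance graph with a finite distance set can have
irrational circular chromatic number. In fact, every real algebraic number
$r\geq 10^8$ occurs. When $r$ is irrational, no optimal circular coloring is periodic.
The main step is a rigidity theorem for colorings of certain circulant graphs,
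which lets a distance graph simulate a periodic graph with many vertex orbits.
\end{abstract}


\section{Introduction}\label{S:intro}

Let $D$ be a nonempty finite set of positive integers. The distance graph $G(D)$ has
vertex set $\Z$, with $z$ and $z'$ adjacent when $|z-z'|\in D$.
Write $\T=\R/\Z$, and let $\|\cdot\|$ be the distance to the nearest integer.
For $t>0$, a \emph{$t$-coloring} of a graph is a map $F$ from its vertices to $\T$
such that $\|F(z)-F(z')\|\geq t$ whenever $z$ and $z'$ are adjacent.
The circular chromatic number of a graph $G$ is
$$
  \chi_c(G)=\inf\{1/t \mid G \text{ has a $t$-coloring}\}\,,
$$
and we abbreviate $\chi_c(G(D))$ to $\chi_c(D)$.

This invariant was introduced by Vince~\cite{vince}, who showed that it is rational for
finite graphs. Although $G(D)$ is infinite, many of its invariants behave as they do for a finite
graph. The chromatic number is attained by a periodic coloring~\cite{ees}.
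The independence ratio is attained by a periodic set~\cite{cantor,carraher},
so its reciprocal, the fractional chromatic number $\chi_f(D)$, is rational.
The asymptotic clique covering ratio is also rational and attained
periodically~\cite{liu.zhu:covering}.
This leaves the question, which we believe is due to Zhu,
of whether $\chi_c(D)$ is always rational.
(See the surveys~\cite{zhu:survey,liu:survey} for background.)
The answer is no.

\begin{theorem}\label{T:1}
For every real algebraic number $r\geq 10^8$ there is a finite set $D$ with $\chi_c(D)=r$.
\end{theorem}

The value of $\chi_c(D)$ has been determined for many families of distance sets
(see~\cite{chang,liu.zhu:clique,liu:survey}). To our knowledge, no irrational value
was known for finite $D$. The sets we construct are very large, and we have not
tried to optimize the constant $10^8$.

In \S\ref{S:periodic} we deduce that the periodicity theorems above have no
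analog for circular colorings.

\begin{corollary}\label{C:1}
There is a finite set $D$ such that, for every optimal circular coloring $F$ of $G(D)$,
the increments $F(z+1)-F(z)$ take infinitely many values.
Moreover, $\chi_c(G')<\chi_c(D)$ for every finite subgraph $G'$ of $G(D)$.
\end{corollary}

In \S\ref{S:runner} we compare $\chi_c(D)$ with the quantity
$\kappa(D)=\max_{\alpha\in\T}\min_{d\in D}\|d\alpha\|$
from the lonely runner problem. We also explain there why
some lower bound on $r$ is needed in Theorem~\ref{T:1}.

\begin{corollary}\label{C:2}
There is a finite set $D$ with $\chi_f(D)<\chi_c(D)<1/\kappa(D)$.
\end{corollary}


\section{Main idea and setup}\label{S:idea}

The function $F\mapsto\inf_{z\in\Z,\,d\in D}\|F(z+d)-F(z)\|$ is upper semi-continuous and
shift-invariant on the compact group $\T^\Z$. Hence optimal colorings exist and form a closed
invariant set. If that set contains a periodic point, then $\chi_c(D)$ is rational
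(see \S\ref{S:periodic}). We must therefore force every optimal coloring to be aperiodic.

We first do this in a periodic graph with many vertex orbits, where different
orbits can be given different tasks. The difficulty with $G(D)$ is that it has only one orbit,
so a distance added for use at one place acts at every other place too.
We overcome this by choosing distances which force every coloring to break the symmetry
in a prescribed way.

\begin{definition*}
Fix $t>0$. A \emph{template} $H$ consists of:
\begin{enumerate}
\item
a finite set $V$, partitioned into three nonempty classes $V_1,V_2,V_3$;
\item
a center $c_v\in\T$ and a width $w_v\in(0,2t]$ for each $v\in V$;
\item
a finite set $E$ of triples $(v,v',j)\in V\times V\times\Z$, where $v$ and $v'$ lie in
different classes and $\|c_v-c_{v'}\|\leq 2t$.
\end{enumerate}
We regard $H$ as the graph on $V\times\Z$ in which $(v,k)$ is joined to $(v',k+j)$
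for all $(v,v',j)\in E$ and $k\in\Z$.
\end{definition*}

A map $f:V\times\Z\to\T$ is \emph{centered} if
$\sup_k\|f(v,k)-c_v\|<w_v$ for every $v$.
It is \emph{$\eps$-centered} if there is a map $\varphi:\Z\to\T$ such that, for all $v$ and $k$,
$$
  \|\varphi(k+1)-\varphi(k)\|\leq\eps\,,\qquad
  \|f(v,k)-c_v-\varphi(k)\|\leq w_v+\eps\,.
$$

\begin{theorem}\label{T:2}
Let $t\in(0,10^{-8}]$ be irrational, let $H$ be a template with a centered $t$-coloring,
and let $\eps>0$. Then there is a finite set $D$ such that:
\begin{enumerate}
\item
$G(D)$ has a $t$-coloring;
\item
if $t'\geq t$ and $G(D)$ has a $t'$-coloring, then $H$ has an $\eps$-centered $t'$-coloring.
\end{enumerate}
\end{theorem}

We will apply this to the following templates, which are built in \S\ref{S:template}.

\begin{proposition}\label{P:template}
Let $t\in(0,10^{-8}]$ be an algebraic irrational. There is a template which has a centered
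$t$-coloring but has no $(t/100)$-centered $t'$-coloring with $t'>t$.
\end{proposition}

\noindent\textbf{Proof of Theorem~\ref{T:1}.}
If $r$ is irrational, combine Theorem~\ref{T:2} and Proposition~\ref{P:template} with $t=1/r$.
The rational case is classical. For $r=a/b$, take $D=\{b,\dots,a-b\}$.
Then $z\mapsto z/a$ is a $(b/a)$-coloring, and the vertices $0,\dots,a-1$ induce the circular
clique $K_{a/b}$, whose circular chromatic number is $a/b$ by~\cite{vince}.
\qed

\vspace{1ex}

Two of our devices have precedents in other settings.
Encoding a system of constraints by small modifications of a large box is familiar from tiling
theory~\cite{golomb,greenfeld.tao}. The balanced sequences
$\lfloor(k+1)\rho\rfloor-\lfloor k\rho\rfloor$ used in \S\ref{S:template}
appear in Kari's aperiodic tilings~\cite{kari}, and as aperiodic optimizers
in the work of Bousch and Mairesse~\cite{bousch}.
We use no results from these papers.


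\section{Periodic Colorings}\label{S:periodic}

\begin{lemma}\label{L:LP}
If $G(D)$ has an optimal coloring $F$ whose increments take finitely many values,
then $\chi_c(D)\in\Q$.
\end{lemma}

\noindent\textbf{Proof.}
Put $t=1/\chi_c(D)$, and let $g_1,\dots,g_m\in\R$ represent the increments.
Each $F(z+d)-F(z)$ is a sum of $d$ of them. So the fact that $F$ is a $t$-coloring is expressed by
finitely many inequalities
$$
  k+t\leq n_1g_1+\dots+n_mg_m\leq k+1-t
$$
with integers $k,n_i$. Any solution $(g_1',\dots,g_m',t')$ of this system with $t'>0$ gives a
$t'$-coloring, by replacing each increment $g_i$ with $g_i'$.
Thus $t$ is the optimal value of a linear program with integer coefficients.
\qed

\vspace{1ex}

Corollary~\ref{C:1} now holds for any $D$ with $\chi_c(D)\notin\Q$.
Its second assertion follows from rationality for finite graphs.


\section{The Lonely Runner Bound}\label{S:runner}

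The inequalities $\chi_f(D)\leq\chi_c(D)\leq 1/\kappa(D)$ are standard (see~\cite{liu:survey});
the second comes from the colorings $z\mapsto z\alpha$.
Both outer terms are rational, so Corollary~\ref{C:2} also holds for any $D$ with
$\chi_c(D)\notin\Q$.

On the other hand, if $\chi_c(D)<4$ then $\chi_c(D)=1/\kappa(D)$.
This follows from a familiar winding argument, for which we claim no
novelty.\footnote{See~\cite{enami} for recent work on circular colorings of abelian
Cayley graphs by way of discrete fundamental groups.}
Let $F$ be a $t$-coloring with $t>1/4$, and let $x_d(z)\in[t,1-t]$ represent $F(z+d)-F(z)$.
The integer
$$
  x_d(z)+x_{d'}(z+d)-x_{d'}(z)-x_d(z+d')
$$
has absolute value at most $2-4t<1$, so it vanishes.
Define $h:\Z^D\to\Z$ by $h(e_d)=d$. Then $F\circ h$ lifts to a map $g:\Z^D\to\R$ with
$g(a+e_d)-g(a)=x_d(h(a))$. For $n\in\ker h$, the number $g(a+n)-g(a)$ is an integer independent of $a$.
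Averaging $g(a+n)-g(a)$ over $a$ with an invariant mean gives a homomorphism $\Z^D\to\R$
which is integral on $\ker h$ and sends each $e_d$ into $[t,1-t]$.
Modulo $1$ it has the form $n\mapsto h(n)\alpha$, so $\kappa(D)\geq t$.

Thus no irrational number below $4$ occurs.
We do not know where between $4$ and $10^8$ the irrational values begin,
or whether $\chi_c(D)$ can be transcendental.


\section{Preliminary Results}\label{S:prelim}

From here through \S\ref{S:rigid}, fix $t$ and $H$ as in Theorem~\ref{T:2}.
Let $p$ be a large multiple of $10^6$. Asymptotic notation refers to $p\to\infty$,
with $t$ and $H$ fixed. Set
$$
  P=p-1\,,\quad Q=p+1\,,\quad M=pPQ\,,\quad \omega=(P-1,Q-1)\,,
$$
$$
  B=\{0,\dots,P-1\}\times\{0,\dots,Q-1\}\,,
$$
$$
  \sigma_1=10^{-1}\,,\quad\sigma_2=10^{-2}\,,\quad s=(10^{-3},10^{-4},10^{-5},10^{-6})\,.
$$
We write $|\cdot|$ for the maximum norm of a vector.

\subsection{The groups}

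Let $X$ be the quotient of $\T\times\Z^2$ by the subgroup generated by
$(\sigma_1,(P,0))$ and $(\sigma_2,(0,Q))$. Write $[\theta,x]$ for the class of $(\theta,x)$.
Each element of $X$ has a unique representative with $x\in B$.
We view $\T$ as a subgroup of $X$ and call its cosets \emph{fibers}.
They are indexed by $\Z/P\times\Z/Q$, or equivalently by $B$.

Let $X_p$ be the subgroup of all $[\theta,x]$ with $p\theta=0$.
It meets every fiber in $p$ points. Since $p,P,Q$ are pairwise coprime, $X_p$ is cyclic of order $M$.
Fix a surjective homomorphism $\iota:\Z\to X_p$.
Its kernel is $M\Z$, and $\iota(z)\in\T$ if and only if $PQ$ divides $z$.

Most computations will take place in $Y=\R\times\Z^2\times\Z^4$.
We identify $\R$ with the first factor, call the last coordinate the \emph{label},
and write $e_0,\dots,e_3$ for the basis of $\Z^4$.
Define a homomorphism $\pi:Y\to X$ and a norm $\nu$ on $Y$ by
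$$
  \pi(\theta,x,n)=[\theta-n\cdot s,\,x]\,,\qquad
  \nu(\theta,x,n)=\max\left\{\frac{|\theta|}{10t},\frac{|x_1|}{P},\frac{|x_2|}{Q},|n|\right\}.
$$

\begin{lemma}\label{L:lift}
If $\pi(a)=0$ and $\nu(a)\leq 9$, then $a=0$.
\end{lemma}

\noindent\textbf{Proof.}
Write $a=(\theta,x,n)$. Then $x=(k_1P,k_2Q)$ with $|k_i|\leq 9$, and
$\theta\equiv k_1\sigma_1+k_2\sigma_2+n\cdot s\pmod 1$.
The right side is a multiple of $10^{-6}$ and $|\theta|\leq 90t<10^{-6}$, so $\theta=0$.
A combination of $10^{-1},\dots,10^{-6}$ with integer coefficients in $[-9,9]$
is an integer only if it is trivial, as one sees from the last nonzero coefficient.
\qed

\subsection{The model}

Number the elements of $V$ from $1$ to $\#V$. If $v$ has number $m$, put
$x_v=(p/2+2^m,\,p/2)\in B$. A nonzero difference $x_{v'}-x_v$ determines both $v$ and $v'$.
Put $S_0=\{0\}$ and $S_i=\{x_v\mid v\in V_i\}$ for $i=1,2,3$.
Each $S_i$ has diameter at most $K:=2^{\#V}$.

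For $x\in B$, let $\ell(x)=e_i$ if $x\in S_i$, and $\ell(x)=0$ otherwise.
Let $w(x_v)=w_v$, and $w(x)=0$ for all other $x$. Define
$$
  A=\{(\theta,x,\ell(x))\mid x\in B,\ |\theta|\leq w(x)\}\,,
$$
$$
  A_\eps=A+[-\eps,\eps]\,,\qquad C=A-A+[-t,t]\,.
$$
The colorings we have in mind give $\xi\in X_p$ a color $c$ with $\xi-c\in\pi(A)$.
In such a coloring, two points whose colors are within $t$ differ by an element of $\pi(C)$.
The next lemma is immediate from the definition of $C$.

\begin{lemma}\label{L:C}
We have $C=-C$. Let $(\theta,x,n)\in C$. Then $|\theta|\leq 5t$, $|x_1|<P$, $|x_2|<Q$,
and $\nu(\theta,x,n)\leq 1$. If $x=0$ then $n=0$. Moreover, one of the following holds:
\begin{enumerate}
\item[(a)]
$n=0$, $x\neq\omega$, and either $|\theta|\leq t$ or $|x|\leq K$;
\item[(b)]
$n=\pm e_i$ and $\pm x\in S_i-B$ with the same sign, and $|\theta|\leq t$ if $i=0$;
\item[(c)]
$n=e_i-e_j$ with $i\neq j$, and $x\in S_i-S_j$.
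\end{enumerate}
\end{lemma}

The condition $x\neq\omega$ in (a) holds because $\omega-0$ is the only way to write $\omega$
as a difference of points of $B$, and $\ell(\omega)\neq\ell(0)$.

Call $I\subseteq X_p$ \emph{independent} if $I-I\subseteq\pi(C)$.

\begin{lemma}\label{L:indep}
An independent set $I$ satisfies $\#I\leq(t+o(1))M$.
If $\#I=(t+o(1))M$, then all but $o(M)$ of its points lie in a single translate of
$\pi([0,t]\times B\times\{0\})$.
\end{lemma}

\noindent\textbf{Proof.}
We may assume $0\in I$. Lift $I$ to a set $\tilde I\subseteq C$.
By Lemma~\ref{L:lift} we have $\tilde I-\tilde I\subseteq C$.
The first coordinates of $\tilde I$ lie in $p^{-1}\Z\cap[-5t,5t]$, and only $O(1)$ labels occur.
Let $T_n\subseteq\Z^2$ be the set of second coordinates of the points with label $n$.

Among the points with label $n$, choose one whose first coordinate $\theta_n$ is least.
Comparing the others with it by Lemma~\ref{L:C}(a), we see that all but $O(p)$ of them lie in
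$[\theta_n,\theta_n+t]\times T_n\times\{n\}$. Also, $T_n$ lies in a translate of $B$.

If two distinct labels $n,n'$ occur whose coordinate sums have the same parity,
then $T_n$ and $T_{n'}$ have size $O(1)$ by Lemma~\ref{L:C}(c).
So after discarding $O(p)$ points, at most two labels remain.
Let the smallest rectangles containing the two sets $T_n$ have sizes
$aP\times bQ$ and $a'P\times b'Q$, taking size zero for a missing label.
Then $a,b,a',b'\in[0,1]$, and Lemma~\ref{L:C}(b) gives $a+a'\leq 1+o(1)$ and $b+b'\leq 1+o(1)$. Hence
$$
  \frac{\#I}{M}\leq t(ab+a'b')+o(1)\leq t\bigl(1-a(1-b)-b(1-a)\bigr)+o(1)\,.
$$
This proves the first assertion.
On $[0,1]^2$, the expression $a(1-b)+b(1-a)$ vanishes only at $(0,0)$ and $(1,1)$.
So if $\#I/M\to t$, one of the two rectangles has area $o(PQ)$, and the second assertion follows.
\qed


\section{Outline of the Proof}\label{S:outline}

We will read a coloring of a long interval in $\Z$ as a multivalued coloring of $X_p$.

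\begin{definition*}
A \emph{configuration} is a finite set $\F\subseteq X_p\times\T$ which projects onto $X_p$
and satisfies
$$
  (\xi,c),(\xi',c')\in\F\,,\quad\|c-c'\|<t
  \quad\Longrightarrow\quad \xi-\xi'\in\pi(C)\,.
$$
A triple $(\alpha,\beta,\zeta)\in\{\pm1\}\times\{\pm1\}\times X$ is an \emph{$\eps$-frame} for $\F$ if
$$
  \alpha\xi-\beta c\in\zeta+\pi(A_\eps)\quad\text{for all }(\xi,c)\in\F\,.
$$
\end{definition*}

By a \emph{symmetry} we mean a map $(\xi,c)\mapsto(\pm\xi+\xi_0,\pm c+c_0)$,
with independent signs, $\xi_0\in X_p$, and $c_0\in\T$.
Symmetries preserve configurations and the existence of $\eps$-frames.
The following rigidity statement is proved in \S\ref{S:torus} and \S\ref{S:rigid}.

\begin{proposition}\label{P:rigid}
Let $\eps>0$. If $p$ is large enough, then every configuration has an $\eps$-frame.
\end{proposition}

Frames are essentially unique:

\begin{lemma}\label{L:unique}
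Let $\eps\leq t/10$ and let $p$ be large. If $(\alpha,\beta,\zeta)$ and $(\alpha',\beta',\zeta')$
are $\eps$-frames for the same configuration, then $\alpha=\alpha'$, $\beta=\beta'$,
$\zeta-\zeta'\in\T$, and $\|\zeta-\zeta'\|\leq 2\eps$.
\end{lemma}

\noindent\textbf{Proof.}
Since $X=X_p+\T$, we may apply a symmetry and assume $(\alpha,\beta,\zeta)=(1,1,0)$.
The set $\pi(A_\eps)$ meets each fiber in an arc of length at most $5t$.
If $\alpha'=-\beta'$, then as $\xi$ runs over the $p$ points of $X_p$ in one fiber,
both $\xi-c$ and $\xi+c$ stay in such arcs. Then $2\xi$ stays in an arc of length $10t$,
which is false. So $\alpha'=\beta'$.

For each $x\in B$ choose a point $(\xi,c)$ of the configuration with $\xi$ in the fiber of $x$. Write
$$
  \xi-c=\pi(a_x)\,,\qquad\alpha'\pi(a_x)=\zeta'+\pi(a'_x)\,,\qquad a_x,a'_x\in A_\eps\,.
$$
The second coordinate of $a_x$ is $x$, and that of $a_x'$ runs through $B$ as $x$ does.
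Only $O(1)$ points of $B$ have nonzero label, so for some $y$ both $a_y$ and $a_y'$ have label $0$.
Lemma~\ref{L:lift} gives $\alpha'(a_0-a_y)=a_0'-a_y'$, so $a_0'$ has label $\alpha'e_0$.
This forces $\alpha'=1$ and $a_0,a_0'\in[-\eps,\eps]\times\{0\}\times\{e_0\}$.
Finally, $\zeta'=\pi(a_0-a_0')$.
\qed

\vspace{2ex}

\noindent\textbf{Proof of Theorem~\ref{T:2}.}
Let $f$ be a centered $t$-coloring of $H$, and put $\eps'=\min\{\eps/2,t/10\}$.
Take $p\geq 1/\eps'$ so large that Proposition~\ref{P:rigid} and Lemma~\ref{L:unique} hold for $\eps'$,
and that $\|f(v,k)-c_v\|+1/p\leq w_v$ for all $v,k$.
Choose $\theta_v\in p^{-1}\Z$ with $\|\theta_v-c_v\|\leq 1/p$, and let $z_v\in[0,M)$ be the integer with
$$
  \iota(z_v)=\pi(\theta_v,x_v,\ell(x_v))\,.
$$
We take $D=D_0\cup D_1$, where
\begin{align*}
  D_0&=\{d\mid 1\leq d\leq 2M,\ \iota(d)\notin\pi(C)\}\,,\\
  D_1&=\{\,|z_{v'}+jM-z_v| \;:\; (v,v',j)\in E\}\,.
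\end{align*}

\noindent\textbf{Claim 1:} $G(D)$ has a $t$-coloring.

\vspace{1ex}

Let $z\in\Z$, and let $\iota(z)$ lie in the fiber of $x\in B$.
If $x$ is not one of the $x_v$, define $F(z)\in\T$ by $\iota(z)-F(z)=\pi(0,x,\ell(x))$.
If $x=x_v$, write $z=z_v+kM+iPQ$ with $0\leq i<p$, and put
$$
  F(z)=f(v,k)+\iota(iPQ)\,.
$$
In both cases $\iota(z)-F(z)\in\pi(A)$.

Suppose $\|F(z')-F(z)\|<t$, and let $x,x'\in B$ index the fibers of $\iota(z),\iota(z')$. Then
$\iota(z'-z)$ is the image of an element $(\theta,\,x'-x,\,\ell(x')-\ell(x))$ of $C$.
In particular $|z'-z|\notin D_0$.

Suppose in addition that $z'-z=z_{v'}+jM-z_v$ with $(v,v',j)\in E$.
Then $\iota(z'-z)$ is also the image of $(\theta',\,x_{v'}-x_v,\,\ell(x_{v'})-\ell(x_v))$
for some $|\theta'|\leq 3t$. By Lemma~\ref{L:lift} the two elements of $Y$ are equal.
Since $v$ and $v'$ lie in different classes, the labels give
$\ell(x)=\ell(x_v)$ and $\ell(x')=\ell(x_{v'})$.
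The equation $x'-x=x_{v'}-x_v$ then gives $x=x_v$ and $x'=x_{v'}$. Thus
$$
  z=z_v+kM+iPQ\,,\qquad z'=z_{v'}+(k+j)M+iPQ
$$
for some $k$ and $0\leq i<p$. So $F(z')-F(z)=f(v',k+j)-f(v,k)$, which has norm at least $t$.
This contradiction proves the claim.

\vspace{1ex}

\noindent\textbf{Claim 2:}
A $t'$-coloring $F$ of $G(D)$ with $t'\geq t$ yields an $\eps$-centered $t'$-coloring of $H$.

\vspace{1ex}

Let $W$ be an interval of between $M$ and $2M$ integers. By the choice of $D_0$, the set
$\{(\iota(z),F(z))\mid z\in W\}$ is a configuration, so it has an $\eps'$-frame $(\alpha,\beta,\zeta)$.
Applying Lemma~\ref{L:unique} to the overlaps of successive intervals shows that
$\alpha$, $\beta$, and the fiber $\zeta+\T$ do not depend on $W$.
Choose $z_0$ with $\iota(z_0)\in\zeta+\T$, and replace $F$ by the $t'$-coloring
$z\mapsto\beta F(\alpha(z+z_0))$.

Now each interval $[kM,(k+2)M)$ has an $\eps'$-frame $(1,1,\zeta_k)$ with $\zeta_k\in\T$,
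and $\|\zeta_{k+1}-\zeta_k\|\leq 2\eps'$ by Lemma~\ref{L:unique}.
Put $f'(v,k)=F(z_v+kM)$. This is a $t'$-coloring of $H$ because $D_1\subseteq D$.
The relation $\iota(z_v)-f'(v,k)\in\zeta_k+\pi(A_{\eps'})$ says that
$$
  \|f'(v,k)-\theta_v+\zeta_k\|\leq w_v+\eps'\,.
$$
Hence $f'$ is $\eps$-centered, with $\varphi(k)=-\zeta_k$.
\qed


\section{Passing to a Torus}\label{S:torus}

We first determine what a configuration looks like on a large scale.
This is where the irrationality of $t$ is used.

\begin{lemma}\label{L:reference}
Let $\F_p$ be configurations, for a sequence of values $p\to\infty$.
After passing to a subsequence and applying symmetries, the following holds
uniformly for $c\in\T$ and $y\in B$: the set $\F_p$ contains a point $([\theta',y'],c')$ with $y'\in\Z^2$ and
$$
  \theta'=c+o(1)\,,\qquad c'=c+o(1)\,,\qquad y'=y+o(p)\,.
$$
\end{lemma}

\noindent\textbf{Proof.}
Let $\Lambda\subseteq\R^3$ be the lattice of covolume $1$ spanned by
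$(1,0,0)$, $(\sigma_1,1,0)$, and $(\sigma_2,0,1)$. Put $X_\infty=\R^3/\Lambda$, and let $R$ be the
image of $[0,t]\times[0,1]^2$. We embed $X$ in $X_\infty$ by
$[\theta,x]\mapsto(\theta,x_1/P,x_2/Q)$.
The uniform measures on the groups $X_p$ converge to Haar measure.

Choose a function $f_p:X_p\to\T$ whose graph lies in $\F_p$.
Along a subsequence, the uniform measures on these graphs converge weakly to a probability measure
$\mu$ on $X_\infty\times\T$. Let $(\Xi,\Gamma)$ be a random point with law $\mu$, so that $\Xi$ is uniform.

\vspace{1ex}

\noindent\textbf{Claim 1:}
Let $J_c$ be the open arc $(c,c+t)$. For every $c\in\T$ there is $\gamma(c)\in X_\infty$ such that
the events $\Gamma\in J_c$ and $\Xi\in\gamma(c)+R$ agree almost surely. Moreover, $\Gamma$ is uniform.

\vspace{1ex}

The set $f_p^{-1}(J_c)$ is independent, so $\Pr(\Gamma\in J_c)\leq t$ by Lemma~\ref{L:indep}.
The average of this probability over $c$ is $t$. Hence it equals $t$ for almost every $c$.
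Since $t$ is irrational, no Fourier coefficient of the indicator function of $J_0$ vanishes.
It follows that all nontrivial Fourier coefficients of the law of $\Gamma$ vanish, so $\Gamma$ is uniform.

Consequently $\#f_p^{-1}(J_c)/M\to t$ for every $c$. By Lemma~\ref{L:indep}, all but $o(M)$ points of
$f_p^{-1}(J_c)$ lie in a translate of $R$. Let $\gamma(c)$ be a limit point of the translation vectors.
Then $\Gamma\in J_c$ implies $\Xi\in\gamma(c)+R$ almost surely.
Both events have probability $t$, which proves the claim.

\vspace{1ex}

\noindent\textbf{Claim 2:}
We have $\gamma(c)=\gamma(0)\pm(c,0,0)$, with a sign independent of $c$.

\vspace{1ex}

Suppose $h:=\|c'-c\|/t<1$. By Claim~1,
$$
  \vol\bigl((\gamma(c)+R)\cap(\gamma(c')+R)\bigr)=t(1-h)>0\,.
$$
So $\gamma(c')-\gamma(c)$ has a representative $(u,y_1,y_2)$ in the open box $(-t,t)\times(-1,1)^2$.
This box injects into $X_\infty$, by the choice of $\sigma_1$ and $\sigma_2$.
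Writing $(a_1,a_2,a_3)=(|u|/t,|y_1|,|y_2|)$, we obtain
\begin{equation}\label{E:overlap}
  (1-a_1)(1-a_2)(1-a_3)=1-h\,.
\end{equation}
In particular each $a_i\leq h$. Hence $\gamma$ is continuous and lifts to a path $\tilde\gamma:\R\to\R^3$.
By continuity, the increments of $\tilde\gamma$ over times less than $t$ are the representatives above.

Give $\R^3$ the norm $|u|/t+|y_1|+|y_2|$.
By (\ref{E:overlap}), an increment over time $ht$ has norm at most $-\log(1-h)$.
Subdividing the time interval finely improves this to $a_1+a_2+a_3\leq h$.
On the other hand, (\ref{E:overlap}) can be written as
$$
  a_1+a_2+a_3=h+a_1a_2(1-a_3)+a_1a_3+a_2a_3\,.
$$
So every such increment has norm exactly $h$ and lies on a coordinate axis.
Two consecutive increments of total time less than $t$ must therefore point in the same direction.
Thus $\tilde\gamma(c)=\tilde\gamma(0)+c\,\mathbf{v}$, where $\pm\mathbf{v}$ is one of
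$(1,0,0)$, $(0,1/t,0)$, $(0,0,1/t)$.
Since $\gamma$ has period $1$, we have $\mathbf{v}\in\Lambda$. As $1/t\notin\Z$, the claim follows.

\vspace{1ex}

Negating the colors if necessary, we may assume that the sign in Claim~2 is $+$.
Translating by elements of $X_p$ which tend to $-\gamma(0)$, we may assume that $\gamma(0)=0$.
Write $\Xi=(\theta,y)$ with $\theta\in\T$ and $y\in[0,1)^2$.
Almost surely, $\Gamma$ and $\theta$ lie in the same arcs $J_c$ with $c$ rational, so $\Gamma=\theta$.
Hence the support of $\mu$ contains $((c,y),c)$ for all $c\in\T$ and $y\in[0,1]^2$.
By weak convergence and compactness, the distance from these points to the graph of $f_p$
tends to zero uniformly.
\qed


\section{Proof of Proposition~\ref{P:rigid}}\label{S:rigid}

Suppose the proposition is false for some $\eps>0$.
Take configurations $\F=\F_p$ without $\eps$-frames, with $p\to\infty$, and normalize them as in
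Lemma~\ref{L:reference}. We call the points supplied by that lemma \emph{reference points}.
Throughout this section $p$ is large and all error terms are uniform over $\F$.

A \emph{position} of $(\xi,c)\in\F$ is an element $a\in Y$ with $\pi(a)=\xi-c$ and $\nu(a)\leq 3$.
It is unique by Lemma~\ref{L:lift}. A reference point has position $(o(1),\,y+o(p),\,0)$.
Every $(\xi,c)\in\F$ has a position: take a reference point $(\xi',c')$ with $c'=c+o(1)$, and write
$\xi-c=(\xi-\xi')+(\xi'-c')+(c'-c)$, where $\xi-\xi'\in\pi(C)$.

Suppose two points of $\F$ have positions $a,a'$ and colors $c,c+u$, where $|u|<t$.
Then $\pi(a-a'-u)\in\pi(C)$, and Lemma~\ref{L:lift} gives
\begin{equation}\label{E:compare}
  a-a'-u\in C\,.
\end{equation}

\begin{lemma}\label{L:types}
Every position $(\theta,x,n)$ is of one of the following types:
\begin{enumerate}
\item
$n=0$, $\theta=o(1)$, and $x$ is within $o(p)$ of $B$;
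\item
$n=\pm e_0$, $\theta=o(1)$, and $x$ is within $o(p)$ of $0$ or $\omega$;
\item
$n=\pm e_i$ with $i\geq 1$, and $x$ is within $o(p)$ of $(p/2,p/2)$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.}
Apply (\ref{E:compare}) to reference points with $u$ close to $t$ or to $-t$.
For both signs and for $y\in\{0,\omega\}$, we obtain
$$
  (\theta\pm t+o(1),\ x-y+o(p),\ n)\in C\,.
$$
The two values of $y$ are far apart, so case (c) of Lemma~\ref{L:C} is impossible.

If $n=0$, the bounds on $x-y$ put $x$ within $o(p)$ of $B$.
For one of the two values of $y$ the second coordinate has norm greater than $K$.
Hence $|\theta\pm t|\leq t+o(1)$ for both signs, and $\theta=o(1)$.

If $n=e_i$, then both $x$ and $x-\omega$ are within $o(p)$ of $S_i-B$, so $x$ is within $o(p)$ of $S_i$.
Likewise, if $n=-e_i$ then $x$ is within $o(p)$ of $\omega-S_i$.
When $i=0$, Lemma~\ref{L:C}(b) gives $\theta=o(1)$ as before.
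\qed

\vspace{1ex}

Call a fiber \emph{outer} if its index in $B$ is at distance more than $p/4$ from $(p/2,p/2)$.
Points of type 2 lie only over outer fibers, and points of type 3 never do.

\begin{lemma}\label{L:outer}
All points of $\F$ over a given outer fiber have the same $(x,n)$.
Their colors come within $o(1)$ of every point of $\T$.
\end{lemma}

\noindent\textbf{Proof.}
Consider two of these points whose colors are less than $t$ apart.
Their second coordinates are congruent modulo $(P,Q)$.
By (\ref{E:compare}) and Lemma~\ref{L:C}, they have the same $x$, and hence the same $n$.

Arrange the colors used over the fiber around the circle.
Suppose that exactly $k\geq 1$ of the gaps between consecutive colors have length at least $t$.
These gaps cut the colors into $k$ blocks, spanning arcs of total length at most $1-kt$.
Within a block, $(x,n)$ is constant and $\xi=c+\pi(0,x,n)+o(1)$.
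So a block spanning an arc of length $L$ accounts for at most $p(L+o(1))$ values of $\xi$.
All $p$ values must occur, whence $1\leq 1-k(t-o(1))$. This is false.

So there is no such gap, and $(x,n)$ is constant.
The second assertion follows from $c=\xi-\pi(0,x,n)+o(1)$.
\qed

\begin{lemma}\label{L:marker}
Some outer fiber has label $\pm e_0$.
\end{lemma}

\noindent\textbf{Proof.}
Suppose they all have label $0$, and let $T\subseteq\Z^2$ be the set of their second coordinates.
By Lemma~\ref{L:outer} we may apply (\ref{E:compare}) to any two outer fibers.
Lemma~\ref{L:C} then shows that $T$ lies in a translate $B'$ of $B$, and that $\omega\notin T-T$.

The outer fibers meet every residue class in each of the two coordinates.
Hence $T$ and $B'$ have the same projections to the two axes, and Lemma~\ref{L:types}
shows that $B'$ is a translate of $B$ by $o(p)$. So the corners of $B'$ index outer fibers.
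Since $B'$ contains just one point of each class modulo $(P,Q)$, these corners belong to $T$.
Two of them differ by $\omega$, a contradiction.
\qed

\vspace{2ex}

\noindent\textbf{Proof of Proposition~\ref{P:rigid}.}
The symmetry $(\xi,c)\mapsto([0,\omega]-\xi,\,-c)$ preserves the conclusion of
Lemma~\ref{L:reference} and negates all labels.
So we may assume that some outer fiber has label $e_0$. Let $x_0$ be its second coordinate.

Take any point of $\F$, with position $(\theta,x,n)$, and suppose first that $n\neq e_0$.
By Lemma~\ref{L:outer} and (\ref{E:compare}), for both signs,
$$
  (\theta\pm t+o(1),\ x-x_0,\ n-e_0)\in C\,.
$$
Write $x-x_0=y-y'$ and $n-e_0=\ell(y)-\ell(y')$ with $y,y'\in B$, as in the definition of $C$.
The $e_0$-coordinate of $n-e_0$ is negative, which forces $y'=0$. Therefore
\begin{equation}\label{E:forced}
  x-x_0\in B\,,\qquad n=\ell(x-x_0)\,,\qquad|\theta|\leq w(x-x_0)+o(1)\,.
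\end{equation}

Now suppose that $n=e_0$. The point lies over an outer fiber with label $e_0$,
whose second coordinate we call $x_0'$. Thus (\ref{E:forced}) also holds
with $x_0'$ in place of $x_0$, for all points with label other than $e_0$.
Let $y\in S_1$. The fiber of $x_0+y$ is not outer, so by (\ref{E:forced}) the points over it
have second coordinate $x_0+y$ and label $e_1$.
Using $x_0'$ instead, we find that $x_0+y-x_0'\in S_1$.
So translation by $x_0-x_0'$ maps the finite nonempty set $S_1$ into itself, and $x_0'=x_0$.

We have shown that every position lies in $(0,x_0,0)+A_{o(1)}$.
Hence $(1,1,[0,x_0])$ is an $\eps$-frame for large $p$, contrary to our assumption.
\qed


\section{Proof of Proposition~\ref{P:template}}\label{S:template}

Let $t$ have degree $N\geq 2$, and put $\delta=t/(50N)$.
In this section $i$ ranges over $\{1,\dots,N\}$, $j$ over $\{1,\dots,N-1\}$,
$b$ over $\{0,1\}$, and $\sigma$ over $\{\pm1\}$.

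The template will carry $2N$ counters. At each stage a single bit selects,
for all the counters at once, which of two steps they take.
We choose the steps so that the counters can stay bounded at the parameter $t$, but at no larger one.
We use the following classical fact (see~\cite[Chapter~XXIII]{hardy}).

\begin{kronecker}
If the coordinates of $\mathbf{v}\in\R^N$ are linearly independent over $\Q$, then for every $\tau_0$ the ray
$\{\tau\mathbf{v}\mid\tau\geq\tau_0\}$ is dense in $\R^N/\Z^N$.
\end{kronecker}

\begin{lemma}\label{L:steps}
There are vectors $q^{j,b},m^{j,b}\in\Z^N$, numbers $\rho_j\in(0,1)$,
and a vector $\lambda\in\R^N$ with positive entries, with the following properties.
All entries of $q^{j,b}$ are at least $3$, and the vectors $\eta^{j,b}=tq^{j,b}-m^{j,b}$ satisfy
$$
  |\eta^{j,b}|\leq\delta\,,\qquad
  \lambda\cdot\eta^{j,b}=0\,,\qquad
  \sum_j\bigl((1-\rho_j)\eta^{j,0}+\rho_j\eta^{j,1}\bigr)=0\,.
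$$
\end{lemma}

\noindent\textbf{Proof.}
Let $\Phi_0$ be the companion matrix of the minimal polynomial of $t$.
Since $t$ is a simple eigenvalue, it has real right and left eigenvectors $\mathbf{v}_0,\lambda_0$
with $\lambda_0\mathbf{v}_0=1$.
Choose $g\in\mathrm{GL}_N(\R)$ sending $\mathbf{v}_0$ to $(1,\dots,1)$ and $\ker\lambda_0$
to the hyperplane of vectors with coordinate sum zero.
Then $\mathbf{v}=g\mathbf{v}_0$ and $\lambda=\lambda_0g^{-1}$ have positive entries.
This remains true if we replace $g$ by a nearby rational matrix, and we do so.
Put $\Phi=g\Phi_0g^{-1}$.

The rational linear forms vanishing at $\mathbf{v}$ make up a proper $\Phi$-invariant subspace.
It is zero because the characteristic polynomial is irreducible.
So the coordinates of $\mathbf{v}$ are linearly independent over $\Q$.

The map $tI-\Phi$ kills $\mathbf{v}$ and has image $\lambda^\perp$.
Let $\Delta$ be a common denominator for the entries of $\Phi$.
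Given $y\in\R^N$, Kronecker's Theorem provides $q\in\Delta\Z^N$ arbitrarily close to
$y+\tau\mathbf{v}$ with $\tau$ arbitrarily large.
Such a $q$ has all entries at least $3$, the vector $m=\Phi q$ is integral,
and $tq-m$ is close to $(tI-\Phi)y$. Thus these vectors $tq-m$ form a dense subset of $\lambda^\perp$.

Take a basis $y_1,\dots,y_{N-1}$ of $\lambda^\perp$ with $|y_j|<\delta$.
Choose $\eta^{j,0}$ close to $-y_j$ and $\eta^{j,1}$ close to $y_j$ from this dense subset.
The last equation of the lemma is then a nonsingular linear system for the $\rho_j$,
and its solution is close to $(1/2,\dots,1/2)$.
\qed

\vspace{2ex}

\noindent\textbf{Construction.}
We describe the vertices in period $k$; centers and widths do not depend on $k$.
For each $(i,\sigma,j)$ there is a \emph{counter} $a_{i,\sigma,j}(k)$, with center $0$ and width $t/10$.
We write $a_{i,\sigma,N}(k)$ for $a_{i,\sigma,1}(k+1)$.

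For each $(i,\sigma,j,b)$ we add a path of length $q=q_i^{j,b}$,
$$
  a_{i,\sigma,j}(k)=u_0,\ u_1,\ \dots,\ u_q=a_{i,\sigma,j+1}(k)\,,
$$
whose interior vertices are new and belong to period $k$.
The vertex $u_1$, called a \emph{switch}, has center $0$ and width $11t/10$.
For $2\leq h<q$, the vertex $u_h$ has center $\sigma ht$ and width $t/10$.

The \emph{polarity} of this switch is $\sigma(-1)^b$.
We join any two switches which have the same $(j,k)$ and opposite polarities.

Put the switches into $V_1$ or $V_2$ according to polarity, and put the counters into $V_3$.
Each remaining vertex has two neighbors, so these can be assigned classes one at a time.
The centers of adjacent vertices are within $2t$ of each other, since $\|qt\|\leq\delta$.
This defines a template $H$.

\begin{lemma}\label{L:exists}
$H$ has a centered $t$-coloring.
\end{lemma}

\noindent\textbf{Proof.}
Put $b_j(k)=\lfloor(k+1)\rho_j\rfloor-\lfloor k\rho_j\rfloor\in\{0,1\}$.
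Writing $\{\cdot\}$ for the fractional part, define vectors in $\R^N$ by
$$
  U^1(k)=-\sum_j\{k\rho_j\}(\eta^{j,1}-\eta^{j,0})\,,\qquad
  U^{j+1}(k)=U^j(k)+\eta^{j,b_j(k)}\,.
$$
The last equation of Lemma~\ref{L:steps} gives $U^N(k)=U^1(k+1)$.
All these vectors have norm at most $3N\delta$.

Give $a_{i,\sigma,j}(k)$ the color $\sigma U^j_i(k)$.
On a path with $b=b_j(k)$, give $u_h$ the color $\sigma(U^j_i(k)+ht)$.
This agrees with the color of $u_q$, because $qt\equiv\eta_i^{j,b}\pmod 1$.
On a path with $b\neq b_j(k)$, give the switch the color $\sigma(U^j_i(k)-t)$,
and for $h\geq 2$ give $u_h$ the color $\sigma(U^{j+1}_i(k)-\eta_i^{j,b}+ht)$.
This too agrees with the color of $u_q$.

Every vertex other than a switch is within $4N\delta<t/10$ of its center.
A switch of polarity $\pm1$ is within $3N\delta$ of $\pm(-1)^{b_j(k)}t$.
So the coloring is centered, and adjacent switches are more than $t$ apart.
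Consecutive colors on a path differ by exactly $t$, except on the edge $u_1u_2$ when $b\neq b_j(k)$.
There the distance is at least $3t-7N\delta>t$.
\qed

\vspace{2ex}

\noindent\textbf{Proof of Proposition~\ref{P:template}.}
In view of Lemma~\ref{L:exists}, it remains to rule out a $(t/100)$-centered $t'$-coloring $f$ with $t'>t$.
Given one, lift $\varphi$ to a real sequence with $|\varphi(k+1)-\varphi(k)|\leq 0.01t$.
For a vertex $u$ in period $k$, let $y(u)$ be the real number nearest to $\varphi(k)$ which represents
$f(u)$ minus the center of $u$. Then $|y(u)-\varphi(k)|$ is at most $1.11t$ for a switch,
and at most $0.11t$ otherwise.

A switch $u$ is adjacent to a counter in the same period, so
$$
  0.89t\leq|y(u)-\varphi(k)|\leq 1.11t\,.
$$
Call the sign of $y(u)-\varphi(k)$ the \emph{state} of the switch.
Two switches of period $k$ in the same state have colors within $0.22t$,
so adjacent switches have opposite states.
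The switches with a given $(j,k)$ form a complete bipartite graph.
Hence there is $b^*\in\{0,1\}$, depending only on $(j,k)$, such that
the state of each is $(-1)^{b^*}$ times its polarity.
In particular, the switch on the path $(i,\sigma,j,b^*)$ has state $\sigma$, for all $i$ and $\sigma$.

Consider this path, and put $q=q_i^{j,b^*}$ and $m=m_i^{j,b^*}$.
Its colors are represented by the real numbers
$$
  g_0=y(u_0)\,,\qquad g_1=y(u_1)\,,\qquad g_q=\sigma m+y(u_q)\,,
$$
$$
  g_h=\sigma ht+y(u_h)\quad(2\leq h<q)\,.
$$
Each $g_h$ is within $0.15t$ of $\varphi(k)+\sigma ht$.
So $\sigma(g_{h+1}-g_h)$ lies in $[0.7t,1.3t]$, and it is therefore at least $t'$.
Summing along the path gives
\begin{equation}\label{E:step}
  \sigma\bigl(y(a_{i,\sigma,j+1}(k))-y(a_{i,\sigma,j}(k))\bigr)
  \geq qt'-m\geq\eta_i^{j,b^*}+3(t'-t)\,.
\end{equation}

For $1\leq j\leq N$, set
$$
  Z_j(k)=\sum_{i,\sigma}\lambda_i\,\sigma\,y(a_{i,\sigma,j}(k))\,,
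$$
so that $Z_N(k)=Z_1(k+1)$.
The contributions of $\varphi$ cancel between the two values of $\sigma$,
and hence $|Z_j(k)|\leq 0.22t\sum_i\lambda_i$.
Multiply (\ref{E:step}) by $\lambda_i>0$ and sum over $i$ and $\sigma$.
Since $\lambda\cdot\eta^{j,b^*}=0$, we find that
$$
  Z_{j+1}(k)-Z_j(k)\geq 6(t'-t)\sum_i\lambda_i
$$
for all $j<N$ and all $k$. Thus $Z_1(k)\to\infty$ as $k\to\infty$, a contradiction.
\qed


\end{document}
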